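\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\title[The space of Ashkin--Teller boundary correlations]{On the space of boundary correlations in planar Ashkin--Teller models}
\author{Claude}
\date{Autonomous unpublished manuscript}

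\begin{document}

\begin{abstract}
We determine all boundary correlations that occur in Ashkin--Teller models on planar graphs. The laws of the spins at $n$ boundary vertices form exactly the relative interior of a convex polytope of dimension $\frac12\binom{2n}{n}-1$ described by colored noncrossing partitions. We also give an exact description for nonnegative two-body coupling constants.

It follows that the linear relations of Lis, together with symmetry and normalization, generate all polynomial identities between boundary correlations, and that all correlation inequalities reduce to finitely many linear ones.

For coupling constants that are the same on every edge, we show that there are still no further identities unless the model degenerates to Ising or Potts models. We also find all such constants for which the boundary laws are dense in the respective polytopes.
\end{abstract}

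\maketitle

\section{Introduction}
The spins on the boundary of a planar Ising model have a very rigid joint law. By a theorem of Groeneveld, Boel and Kasteleyn~\cite{GBK}, it is determined by the two-point functions through Pfaffians, and Lis~\cite{LisT} showed that the two-point functions in turn obey total positivity inequalities. Galashin and Pylyavskyy~\cite{GaPy} then described the whole space of boundary correlations of ferromagnetic models with $n$ boundary vertices. Its closure is the totally nonnegative orthogonal Grassmannian, a closed ball of dimension $\binom n2$. In the converse direction, van Engelenburg, Heeney and Lis~\cite{EHL} recently proved that a ferromagnetic model with real spins and Pfaffian correlations reduces to a planar Ising model.

Much less is known for the Ashkin--Teller model~\cite{AT}, where two Ising models $\sigma$ and $\tilde\sigma$ with two-body coupling constants $J$ interact through four-body coupling constants $U$. Lis~\cite{Lis} indexed the boundary correlations of $\varphi=(\sigma+\tilde\sigma)/2$ and $\tilde\varphi=(\sigma-\tilde\sigma)/2$ by certain colorings, and proved that on planar graphs those with \emph{unbalanced} colorings vanish for all $J$ and $U$. He also showed that the \emph{balanced} ones are nonnegative if $J\geq0$ and $\cosh(2J)\geq e^{-2U}$, and that they are determinants of two-point functions if $U=0$. This leaves open which values the balanced correlations take when $U\neq0$, and in particular whether anything replaces the determinantal formula. We are not aware of an earlier counterpart of~\cite{GaPy} for this model.

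In this article we answer both questions. Let $\X_n$ be the set of laws of the spins at $n$ boundary vertices, as the planar graph and the real coupling constants vary. Our main result, Theorem~\ref{thm:main}, states that
\[
\X_n=\ri\cP_n ,
\]
the relative interior of an explicit polytope $\cP_n$ of dimension $\frac12\binom{2n}{n}-1$. For $J\geq0$ and arbitrary $U$ we also identify the set of laws exactly. Its closure is a polytope $\cP_n^+$ of the same dimension whose vertices are the two-colored noncrossing partitions, up to exchanging the colors. Thus, in contrast with the Ising model, the space of boundary correlations is convex and its dimension is exponential in $n$. The relations of~\cite{Lis} turn out to be complete even among nonlinear identities. The inequalities of~\cite{Lis} are not complete, and we give a finite criterion for all valid ones.

One could suspect that this flexibility comes only from tuning the edges individually. We therefore also consider models with the same pair $(J,U)$ on all edges (Theorem~\ref{thm:constant}). No additional polynomial identity holds for all planar graphs unless $J=0$, $U=0$ or $U=J$. In this sense the determinantal formula of~\cite{Lis} has no extension to a genuinely interacting model. Moreover, the boundary laws are dense in $\cP_n^+$ if and only if $0<J<-U$, and dense in $\cP_n$ if and only if $J<0$, $U<0$ and $J\neq U$.

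That every boundary law lies in the polytope follows from the Edwards--Sokal coupling~\cite{ES} applied conditionally on $\tau=\sigma\tilde\sigma$. This is a standard device, see~\cite{PfiVel,GlPe,EHL}. The work lies in the converse. We show that concentric cycles produce an arbitrary even interaction between the $\tau$ spins around a face, and that the value of $\tau$ can be carried across an edge without disturbing the spins along it. As a result a single face can prescribe the law of $\tau$ on an entire graph, and thereby select a random noncrossing partition with any distribution we like. Brouwer's theorem makes the construction exact.

Removing crossings by means of gadgets is a classical method of complexity theory. It underlies the universality of the planar Ising model with external fields, due to De las Cuevas and Cubitt~\cite{DlCC} (see also~\cite{REC}). Here there are no fields and a full crossover is ruled out by the relations of~\cite{Lis}, so the point is to find out exactly how much can cross. For constant coupling constants we use series and parallel compositions in the manner of Jaeger, Vertigan and Welsh~\cite{JVW}. Gadgets for the closely related six-vertex model were studied in~\cite{CFS,CLL}, and our threshold $U=-J$ corresponds to one of the phase boundaries that Cai, Liu and Lu~\cite{CLL} characterize by closure under gadget constructions.

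This article is organized as follows: In Sect.~\ref{sec:AT} we define the polytopes and show that they contain the boundary laws. In Sect.~\ref{sec:planar} we compute their affine hull. In Sect.~\ref{sec:gadgets} we construct the gadgets, and in Sect.~\ref{sec:main} we prove the main theorem and discuss identities and inequalities. Finally, Sect.~\ref{sec:constant} treats constant coupling constants.

\section{The Ashkin--Teller model and the cluster representation}\label{sec:AT}
Throughout, $n\geq2$ and $[n]=\{1,\ldots,n\}$. A \emph{disk graph} of order $n$ is a finite graph $G=(V,E)$ embedded in a closed disk that meets the boundary circle in exactly $n$ points. These points are vertices, called \emph{terminals}, and are numbered $v_1,\ldots,v_n$ counterclockwise. We allow parallel edges but no loops, and $G$ need not be connected. For $e=uv$ we write $\sigma_e=\sigma_u\sigma_v$, and similarly for other spins. Given real numbers $J_e,U_e$, the Ashkin--Teller model is the probability measure
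\[
\mathbf P(\sigma,\tilde\sigma)\propto\prod_{e\in E}\exp\big(J_e(\sigma_e+\tilde\sigma_e)+U_e\sigma_e\tilde\sigma_e\big),\qquad \sigma,\tilde\sigma\in\{-1,1\}^V,
\]
with expectation $\langle\cdot\rangle$. We call the model \emph{ferromagnetic} if $J_e\geq0$ for all $e$. This puts no condition on $U$.

We will mostly use the variables $\sigma$ and $\tau=\sigma\tilde\sigma$, in which the weight of an edge is
\begin{equation}\label{eq:weight}
w_e=(c_e+a_e\sigma_e)\one\{\tau_e=1\}+b_e\one\{\tau_e=-1\},
\end{equation}
where $(a_e,b_e,c_e)=(e^{U_e}\sinh 2J_e,\,e^{-U_e},\,e^{U_e}\cosh 2J_e)$. Conversely, every triple with
\begin{equation}\label{eq:admissible}
|a_e|<c_e\qquad\text{and}\qquad b_e>0
\end{equation}
is a positive multiple of one of this form, and $J_e$ has the same sign as $a_e$.

We abbreviate $\sigma_i=\sigma_{v_i}$ and $\tau_i=\tau_{v_i}$, and set $\sigma_S=\prod_{i\in S}\sigma_i$ for $S\subseteq[n]$. The \emph{boundary law} of the model is the law of $(\sigma_i,\tau_i)_{i\in[n]}$, viewed as a vector in $\R^{4^n}$. It carries the same information as the collection of all boundary correlations $\langle\sigma_A\tilde\sigma_B\rangle$, $A,B\subseteq[n]$. We write $\X_n$ for the set of boundary laws of all models on disk graphs of order $n$, and $\X_n^+$ for that of all ferromagnetic ones.

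A set of edges $\omega$ of a disk graph $H$ induces a partition of $[n]$, in which $i$ and $j$ lie in the same block if $\omega$ connects $v_i$ to $v_j$. Let $\Pi(H)$ be the set of partitions that arise in this way. By planarity they are \emph{noncrossing}, i.e., there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another. Let $H_n$ be the disk graph obtained by drawing all chords between the terminals and placing a vertex at each intersection. The blocks of a noncrossing partition have disjoint convex hulls, and hence $\Pi(H_n)$ consists of all noncrossing partitions. An edge is \emph{active} if $J_e\neq0$, and $G_J$ denotes the graph $G$ with the inactive edges removed.

\begin{definition}
A \emph{colored partition} is a pair $(\pi,t)$, where $\pi$ is a noncrossing partition of $[n]$ and $t\in\{-1,1\}^n$ is constant on its blocks. For $\epsilon\in\{-1,1\}^n$, let $\nu_{\pi,t,\epsilon}$ be the law of
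\[
\sigma_i=\zeta_P\,\epsilon_i,\qquad \tau_i=\zeta_0\,t_i,\qquad i\in P\in\pi,
\]
where $\zeta_0$ and $(\zeta_P)_{P\in\pi}$ are independent uniform signs. We write $\nu_{\pi,t}$ if $\epsilon\equiv1$. With $(\pi,t)$ ranging over colored partitions and $\epsilon$ over $\{-1,1\}^n$, we define
\[
\cP_n=\conv\{\nu_{\pi,t,\epsilon}\},\qquad \cP^+(H)=\conv\{\nu_{\pi,t}:\pi\in\Pi(H)\},
\]
and $\cP_n^+=\cP^+(H_n)$. We refer to the laws inside the braces as the \emph{generators} of these polytopes.
\end{definition}

Recall that a convex combination of all generators with strictly positive coefficients lies in the relative interior, which we denote by $\ri$.

\begin{proposition}[Cluster representation]\label{prop:cluster}
The boundary law of any model on a disk graph $G$ of order $n$ lies in $\ri\cP_n$. If the model is ferromagnetic, then its boundary law lies in $\ri\cP^+(G_J)$.
\end{proposition}
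\begin{proof}
For an active edge we have $c_e+a_e\sigma_e=(c_e-|a_e|)+2|a_e|\one\{\sigma_e=\sgn a_e\}$. Expanding the product of the weights shows that the model is a marginal of a measure on triples $(\sigma,\tau,\omega)$, where $\omega$ is a set of active edges on which $\tau_e=1$ and $\sigma_e=\sgn a_e$. Each such triple has the strictly positive weight
\[
\prod_{e\in\omega}2|a_e|\prod_{e\notin\omega,\ \tau_e=1}(c_e-|a_e|)\prod_{\tau_e=-1}b_e .
\]
This measure is invariant under $\tau\mapsto-\tau$ and under flipping $\sigma$ on any connected component of $(V,\omega)$. Conditionally on an orbit of these operations, the boundary spins have law $\nu_{\pi,t,\epsilon}$. Here $\pi$ is induced by $\omega$, and $(\epsilon,t)$ are the boundary values of $(\sigma,\tau)$ in any element of the orbit. Hence the boundary law is in $\cP_n$.

In the ferromagnetic case each orbit has an element with $\sigma\equiv1$, so only generators of $\cP^+(G_J)$ occur. All of them do occur: given $\pi\in\Pi(G_J)$ and $t$, take $\omega$ inducing $\pi$, take $\sigma\equiv1$, and extend $t$ to a function $\tau$ that is constant on the components of $(V,\omega)$. This proves the second statement.

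In general, let $\pi_0$ be the partition into singletons. The orbits with $\omega=\emptyset$ give a positive coefficient to $\nu_{\pi_0,t}$ for every $t$. For any colored partition $(\pi,t)$, the law $\nu_{\pi_0,t}$ is the average of $\nu_{\pi,t,\epsilon}$ over $\epsilon$. We can therefore redistribute the coefficients so that all generators of $\cP_n$ get a positive one.
\end{proof}

\section{Planarity and linear relations}\label{sec:planar}
For a signed measure $\mu$ on boundary configurations, $t\in\{-1,1\}^n$ and $S\subseteq[n]$, let
\[
m(t,S)=\int\sigma_S\,\one\{\tau=t\}\,d\mu .
\]
These $4^n$ numbers are linear coordinates on the space of signed measures. They are the correlations considered in~\cite{Lis}. Indeed, $\varphi_v=\sigma_v\one\{\tau_v=1\}$ and $\tilde\varphi_v=\sigma_v\one\{\tau_v=-1\}$. Hence, for a boundary law and disjoint sets $A_1,A_2,B_1,B_2$ with union $[n]$,
\[
\langle\varphi_{A_1}\varphi^2_{A_2}\tilde\varphi_{B_1}\tilde\varphi^2_{B_2}\rangle=m(t,A_1\cup B_1),
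\]
where $t$ equals $1$ on $A_1\cup A_2$ and $-1$ on $B_1\cup B_2$. Correlations with fewer insertions are sums of these, as $\varphi_v^2+\tilde\varphi_v^2=1$.

We say that $S$ is \emph{$\pi$-even} if it meets each block of $\pi$ in an even number of points. The coordinates of $\nu_{\pi,t,\epsilon}$ are then
\begin{equation}\label{eq:coords}
m(t',S)=\tfrac12\,\epsilon_S\,\one\{t'=\pm t\}\,\one\{S\text{ is $\pi$-even}\}.
\end{equation}
For $S=\{i_1<\cdots<i_k\}$, we call the pair $(t,S)$ \emph{balanced} if
\[
\sum_{j=1}^k(-1)^jt_{i_j}=0 .
\]
This agrees with the notion in~\cite{Lis}, where the sum is the number of sources minus the number of sinks, and a squared insertion contributes one of each. The next lemma is essentially~\cite[Lemma 4]{Lis}, and we recall the short argument.

\begin{lemma}\label{lem:balanced}
If $(\pi,t)$ is a colored partition and $S$ is $\pi$-even, then $(t,S)$ is balanced. Conversely, if $(t,S)$ is balanced, then there is a colored partition $(\pi,t)$ whose blocks are pairs covering $S$ and the singletons outside $S$.
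\end{lemma}
\begin{proof}
Let $i<i'$ be consecutive elements of $S\cap P$ for a block $P$. Any other block lies either entirely inside or entirely outside the interval $(i,i')$, so this interval contains an even number of points of $S$. The terms of the sum therefore alternate in sign along $S\cap P$, and they cancel.

If $(t,S)$ is balanced and $S\neq\emptyset$, then two neighbouring terms have opposite signs, which means that $t_{i_j}=t_{i_{j+1}}$ for some $j$. We pair these two points, remove them from $S$, and proceed by induction. The resulting pairs do not cross.
\end{proof}

Let $\cL_n$ be the affine space of signed measures that satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
\sum_tm(t,\emptyset)=1,\qquad m(-t,S)=m(t,S),\\
m(t,S)=0\quad\text{if $(t,S)$ is not balanced}.
\end{gathered}
\end{equation}
The first line expresses normalization and the symmetry $\tilde\sigma\mapsto-\tilde\sigma$. The second line consists of the relations of~\cite[Corollary 5]{Lis}, together with the trivial ones for $|S|$ odd.

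\begin{proposition}\label{prop:dimension}
The affine hull of both $\cP_n$ and $\cP_n^+$ is $\cL_n$, and
\[
\dim\cL_n=\frac12\binom{2n}{n}-1 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:coords} and Lemma~\ref{lem:balanced}, $\cP_n^+\subseteq\cP_n\subseteq\cL_n$. For a balanced pair $(t,S)$, take $\pi$ from the second part of the lemma. Then $\nu_{\pi,t}$ has $m(\pm t,S)=\frac12$, and its other nonzero coordinates are of the form $m(\pm t,S')$ with $S'\subsetneq S$. By triangularity, these laws span the linear space defined by the homogeneous equations in~\eqref{eq:relations}. They all have mass one, so their affine hull is $\cL_n$.

The number of balanced pairs is
\[
\sum_k\binom{n}{2k}\binom{2k}{k}2^{n-2k},
\]
which is the constant term of $(z+2+z^{-1})^n=z^{-n}(1+z)^{2n}$, that is, $\binom{2n}n$. The symmetry halves this number, and the normalization subtracts one.
\end{proof}

\begin{remark}
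By \eqref{eq:coords}, the generators of $\cP_n^+$ have coordinates in $\{0,\frac12\}$, and they determine $\pi$ and $\pm t$. Hence they are all vertices. For $n=2,3,4$, the polytope $\cP_n^+$ has $3,11,45$ vertices and dimension $2,9,34$, respectively.
\end{remark}

\section{Rings and crossovers}\label{sec:gadgets}
In this section we build planar graphs that approximate prescribed interactions. The approximations will have to depend continuously on a parameter $p$, which ranges over a fixed compact metric space~$K$.

A \emph{network} is a disk graph together with triples $(a_e,b_e,c_e)$ satisfying~\eqref{eq:admissible} and a prefactor $C>0$, all of which are continuous functions of $p\in K$. Its \emph{boundary weight} is the function of the spins at the terminals given by $C\sum\prod_ew_e$, where the sum runs over the spins $(\sigma,\tau)$ at all other vertices. After normalization, this is the boundary law of an Ashkin--Teller model. A \emph{gadget} for a function $W_p$ of the terminal spins is a sequence of networks whose boundary weights converge to $W_p$ uniformly in~$p$. We say that a gadget has some property if all its networks have it for every~$p$.

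Gadgets can be glued. Suppose that finitely many of them are drawn in topological disks inside a larger disk, and that these meet each other and the outer circle only at terminals. Then we obtain a gadget for the product of the corresponding functions, summed over the spins at the junctions that are not on the outer circle. This is because that expression is a polynomial in the values of the functions, which are bounded on~$K$. Positive constant factors can be absorbed into $C$ and will be ignored.

A single edge with the triple $(a,b+\delta,c+\delta)$, $\delta\downarrow0$, is a gadget for the weight~\eqref{eq:weight} whenever $|a|\leq c$ and $b\geq0$. We will use four such edges:
\[
\begin{array}{lcl}
\text{type}&(a,b,c)&\text{weight}\\[2pt]\hline\\[-9pt]
\text{\emph{copy} edge}&(0,0,1)&\one\{\tau_e=1\}\\
\text{\emph{flip} edge}&(0,1,0)&\one\{\tau_e=-1\}\\
\text{\emph{rigid} edge}&(1,0,1)&2\cdot\one\{\sigma_e=\tau_e=1\}\\
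\text{\emph{wire} of strength }x\in[-1,1]&(x,1,1)&1+x\sigma_e\one\{\tau_e=1\}.
\end{array}
\]
Copy and flip edges are inactive. Only wires of negative strength fail to be ferromagnetic.

The first observation is that a cycle of wires rewards the configurations in which $\tau$ is constant on it, while leaving its inside free for further cycles. We call a function $f$ of $\tau$ \emph{even} if $f(-\tau)=f(\tau)$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1]
\draw[dotted] (0,0) circle (1.9);
\foreach \r in {0.5,0.95,1.4} {\draw[thick] (0,0) circle (\r);}
\foreach \a in {0,90,180,270} {
 \draw[dashed] (\a:0.5)--(\a:1.9);
 \foreach \r in {0.5,0.95,1.4,1.9} {\fill (\a:\r) circle (1.8pt);}
}
\begin{scope}[xshift=5.8cm]
\draw[dotted] (0,0) circle (1.9);
\draw[thick,fill=black!12] (-1.9,0)--(0,0.9)--(1.9,0)--(0,-0.9)--cycle;
\draw[dashed] (0,0.9)--(0,1.9);
\draw[dashed] (0,-0.9)--(0,-1.9);
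\fill (-1.9,0) circle (1.8pt) node[left] {$u$};
\fill (1.9,0) circle (1.8pt) node[right] {$u'$};
\fill (0,1.9) circle (1.8pt) node[above] {$z$};
\fill (0,-1.9) circle (1.8pt) node[below] {$z'$};
\fill (0,0.9) circle (1.8pt) node[below] {$y$};
\fill (0,-0.9) circle (1.8pt) node[above] {$y'$};
\node[right] at (0,1.35) {\small copy};
\node[right] at (0,-1.35) {\small flip};
\end{scope}
\end{tikzpicture}
\caption{Solid lines are wires, and dashed lines are copy or flip edges. Left: the rings from Lemma~\ref{lem:rings}. Right: the crossover from Lemma~\ref{lem:cross}, with rings placed in the shaded face.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}[Rings]\label{lem:rings}
Let $k\geq3$, and let $f_p:\{-1,1\}^k\to[0,\infty)$ be even and continuous in $p$. Then $f_p(\tau)$ has a ferromagnetic gadget of order $k$ in which no active edge is incident to a terminal.
\end{lemma}
\begin{proof}
By a diagonal argument, it is enough to treat $f_p+\delta$ for a fixed $\delta>0$. Choose an integer $M\geq1$ such that $1+f_p/\delta\leq2^M$ for all $p$, and set
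\[
x_p(\xi)=\big(1+f_p(\xi)/\delta\big)^{1/M}-1\in[0,1].
\]
Let $\xi^1,\ldots,\xi^L$ be a list in which every $\xi\in\{-1,1\}^k$ with $\xi_1=1$ appears exactly $M$ times, and let $\xi^0\equiv1$.

Draw $L$ concentric cycles of length $k$ as in Fig.~\ref{fig:gadgets}. Denote the vertices of the $l$-th cycle from the outside by $(l,i)$, $i\in[k]$, and the terminals by $(0,i)$. Join $(l-1,i)$ to $(l,i)$ by a copy edge if $\xi_i^{l-1}=\xi_i^l$, and by a flip edge otherwise. These edges force $\tau_{(l,i)}=\xi^l_i\tau_i$, where $\tau=(\tau_i)_{i\in[k]}$ is the configuration at the terminals. In particular, the spins $\tau_{(l,i)}$ are constant on the $l$-th cycle if and only if $\tau=\pm\xi^l$.

On the $l$-th cycle, let one edge be a wire of strength $x_p(\xi^l)$, and let the others be wires of strength $1$. No other edge involves the spins $\sigma$ on this cycle. When we expand the product of its $k$ weights and sum over these spins, only the empty and the full product survive, and we get
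\[
2^k\big(1+x_p(\xi^l)\one\{\tau=\pm\xi^l\}\big).
\]
The product over $l$ equals $2^{kL}(1+x_p(\tau))^M=2^{kL}\delta^{-1}(f_p(\tau)+\delta)$, as required.
\end{proof}

Two rigid edges cannot be made to cross, since by Proposition~\ref{prop:cluster} the resulting law would have to be a mixture of noncrossing ones. A copy edge, however, can cross a rigid edge. The idea is to offer the latter two routes and to encode the transmitted spin in the choice of the route.

\begin{lemma}[Crossover]\label{lem:cross}
Let $u,z,u',z'$ be four terminals in this cyclic order. The function
\[
\one\{\sigma_u=\sigma_{u'},\ \tau_u=\tau_{u'}\}\,\one\{\tau_z=\tau_{z'}\}
\]
has a ferromagnetic gadget in which the active edges form a cycle of length four through $u$ and $u'$ that avoids $z$ and $z'$, together with components that contain no terminal.
\end{lemma}
\begin{proof}
Add two vertices $y,y'$ and the cycle $u,y,u',y'$ made of wires of strength~$1$. Join $z$ to $y$ by a copy edge, and $z'$ to $y'$ by a flip edge. Inside the cycle, place the gadget from Lemma~\ref{lem:rings} for the even function
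\[
\one\{\tau_u=\tau_{u'},\ \tau_y=-\tau_{y'}\}.
\]
The constraints can be met if and only if $\tau_u=\tau_{u'}$ and $\tau_z=\tau_{z'}$, and then they determine $\tau_y$ and $\tau_{y'}$. Exactly one of these two spins is equal to $\tau_u$. Summing over $\sigma$ at the corresponding vertex gives
\[
\sum_{\zeta=\pm1}(1+\sigma_u\zeta)(1+\zeta\sigma_{u'})=4\cdot\one\{\sigma_u=\sigma_{u'}\},
\]
and summing over $\sigma$ at the other vertex gives $2$. The statement about active edges follows from Lemma~\ref{lem:rings}.
\end{proof}

Together, the two lemmas allow us to reweight a planar model by any even function of all its $\tau$ spins, however nonlocal.

\begin{proposition}[Reweighting]\label{prop:tilt}
Let $H$ be a disk graph with at least three vertices whose edges are wires of strength $1$ or $-1$. Let $f_p:\{-1,1\}^{V(H)}\to[0,\infty)$ be even and continuous in $p$. Then the function
\begin{equation}\label{eq:tilt}
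\sum f_p(\tau)\prod_{e\in E(H)}w_e,
\end{equation}
where the sum is over the spins at the nonterminal vertices, has a gadget whose networks $G$ satisfy $\Pi(G_J)=\Pi(H)$. If all strengths are $1$, then this gadget is ferromagnetic.
\end{proposition}
\begin{proof}
We may assume that the edges of $H$ are polygonal lines. Choose a point $o$ in the open disk that lies on no straight line through two vertices or bends of $H$. The segments from $o$ to the vertices of $H$ meet each other only at $o$, pass through no other vertex or bend, and cross the edges transversally in finitely many points.

In a small disk around $o$ we place the gadget for $f_p$ from Lemma~\ref{lem:rings}. Its terminal corresponding to $v\in V(H)$ is the point where the segment to $v$ leaves this disk. In a small disk around each crossing we place a crossover, with $u,u'$ on the edge of $H$ and $z,z'$ on the segment. All remaining pieces of the segments become copy edges. Among the remaining pieces of an edge $e$ of $H$, one becomes a wire with the strength of $e$, and the others become rigid edges.

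Along the segment to $v$, all spins $\tau$ are forced to equal $\tau_v$, and the spins $\sigma$ at the new vertices do not affect the weight. Along an edge $e$, the spins $(\sigma,\tau)$ on either side of the wire are forced to equal those at the corresponding endpoint of $e$. Summing over the spins at the new vertices therefore gives a constant multiple of $f_p(\tau)\prod_ew_e$, and we have a gadget for~\eqref{eq:tilt}.

Apart from components that contain no terminal, $G_J$ is obtained from $H$ by repeatedly subdividing edges and adding parallel copies of edges. Neither operation changes the set $\Pi$.
\end{proof}

\section{The space of boundary laws}\label{sec:main}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] $\X_n=\ri\cP_n$.
\item[(ii)] For every disk graph $H$ of order $n$, the boundary laws of ferromagnetic models with $\Pi(G_J)=\Pi(H)$ are exactly the points of $\ri\cP^+(H)$. Consequently, $\X_n^+$ is the union of the finitely many sets $\ri\cP^+(H)$, and
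\[
\ri\cP_n^+\subseteq\X_n^+\subseteq\cP_n^+ .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:cluster}, we only need to show that every point of the respective relative interior is attained. We treat both cases together. In (i) let $H=H_n$ and $\cQ=\cP_n$, and in (ii) let $\cQ=\cP^+(H)$. Let $\nu_1,\ldots,\nu_N$ be the generators of $\cQ$, and let $K$ be the simplex of probability vectors $p=(p_1,\ldots,p_N)$.

We first construct a graph in which every generator can be selected by fixing~$\tau$. Replace each edge of $H$ by a path of two wires of strength $1$. In case (i), add also a parallel path of two wires of strengths $1$ and $-1$. The \emph{sign} of such a path is the product of its two strengths. Call the resulting graph $H'$, and add an isolated vertex to it if it has only two vertices. Clearly $\Pi(H')=\Pi(H)$.

Fix a generator $\nu_j=\nu_{\pi,t,\epsilon}$ and a set $\omega\subseteq E(H)$ that induces $\pi$. Extend $\epsilon$ by $1$ to all of $V(H)$, and extend $t$ to $V(H)$ so that it is constant on the components of $(V(H),\omega)$. For each $uv\in\omega$, \emph{select} the path from $u$ to $v$ that replaces this edge and has sign $\epsilon_u\epsilon_v$, and give its midpoint the value $t_u=t_v$. Give the midpoint of every other path the value $-t_u$, where $u$ is one of its endpoints. Give the isolated vertex, if there is one, the value $1$. This defines $t^j\in\{-1,1\}^{V(H')}$.

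Suppose that $\tau=\pm t^j$, and sum over $\sigma$ at the midpoints. On a path that is not selected, at least one of the two wires has weight identically $1$, and the sum equals $2$. On a selected path the sum equals $2(1+\epsilon_u\epsilon_v\sigma_u\sigma_v)$. The result is thus proportional to the indicator that $\epsilon\sigma$ is constant on the components of $(V(H),\omega)$. Summing over the spins at all nonterminal vertices of $H'$, we obtain
\[
\sum\one\{\tau=\pm t^j\}\prod_{e\in E(H')}w_e=Z_j\,\nu_j
\]
for some constant $Z_j>0$.

We now apply Proposition~\ref{prop:tilt} to $H'$ and
\[
f_p(\tau)=\sum_{j=1}^N\frac{p_j}{Z_j}\,\one\{\tau=\pm t^j\}.
\]
This gives a gadget for $\sum_jp_j\nu_j$. Since this function has total mass one, the normalized boundary weights converge to it uniformly as well. Hence for every $\rho>0$ there is a network $G$, ferromagnetic in case (ii), with $\Pi(G_J)=\Pi(H)$, whose boundary law $\mu_p$ is continuous in $p$ and satisfies
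\begin{equation}\label{eq:approx}
\Big\|\mu_p-\sum_jp_j\nu_j\Big\|\leq\rho\qquad\text{for all }p\in K.
\end{equation}
By Proposition~\ref{prop:cluster}, we also have $\mu_p\in\cQ$.

It remains to remove the error. Triangulate $\cQ$ using only its own vertices. Barycentric coordinates then give a continuous map $q:\cQ\to K$ with $\sum_jq_j(x)\nu_j=x$. Let $\mu\in\ri\cQ$. Choose $\rho>0$ so small that the closed ball $B$ with center $\mu$ and radius $\rho$ in the affine hull of $\cQ$ is contained in $\cQ$, and take a network satisfying~\eqref{eq:approx}. The continuous map
\[
x\mapsto\mu+x-\mu_{q(x)}
\]
sends $B$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $\mu_{q(x)}=\mu$.
\end{proof}

By Proposition~\ref{prop:dimension}, both $\X_n$ and $\X_n^+$ contain a nonempty open subset of $\cL_n$. Since the ideal of an affine subspace is generated by its linear equations, we get the following.

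\begin{corollary}[All identities]\label{cor:identities}
A polynomial in the correlations $m(t,S)$ vanishes for all planar Ashkin--Teller models, or for all ferromagnetic ones, if and only if it belongs to the ideal generated by the relations~\eqref{eq:relations}.
\end{corollary}

For inequalities, Theorem~\ref{thm:main} and~\eqref{eq:coords} yield a criterion in terms of partitions. It is in the spirit of the work of Kasteleyn and Boel~\cite{KB} on the Ising model.

\begin{corollary}[All inequalities]\label{cor:inequalities}
Let $\lambda(t,S)=\lambda(-t,S)$ be real numbers. The inequality $\sum_{t,S}\lambda(t,S)m(t,S)\geq0$ holds for all ferromagnetic planar models if and only if
\[
\sum_{S\text{ is $\pi$-even}}\lambda(t,S)\geq0\qquad\text{for every colored partition }(\pi,t).
\]
It holds for all planar models if and only if the same is true with $\epsilon_S\lambda(t,S)$ in place of $\lambda(t,S)$, for every $\epsilon\in\{-1,1\}^n$. In both cases, every inequality $\Phi\geq0$, with $\Phi$ a continuous function of the correlations, that holds for all such models is implied by~\eqref{eq:relations} and finitely many of these linear inequalities.
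\end{corollary}

In particular $m(t,S)\geq0$ for $J\geq0$ and every $U$. The next two examples show that such inequalities, together with the positivity of probabilities, do not suffice to describe the polytopes.

\begin{example}
If $\pi$ is a noncrossing partition of $[4]$ and the set $[4]$ is $\pi$-even, then $\{1,2\}$ or $\{1,4\}$ is $\pi$-even. Hence all ferromagnetic planar models satisfy
\[
\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle\leq\langle\sigma_1\sigma_2\rangle+\langle\sigma_1\sigma_4\rangle .
\]
Consider the law under which $\tau_1=\cdots=\tau_4$, $\sigma_1=\sigma_3$ and $\sigma_2=\sigma_4$ are three independent uniform signs. It belongs to $\cL_4$, and it satisfies the inequalities $m(t,S)\geq0$ and $\langle\sigma_A\sigma_B\rangle\geq\langle\sigma_A\tilde\sigma_B\rangle\geq0$ of~\cite{Lis}. However, it violates the inequality above.
\end{example}

\begin{example}
Let $n=6$ and $t=(1,-1,1,-1,1,-1)$, and let
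\[
S_1=\{1,3,4,6\},\qquad S_2=\{2,3,5,6\},\qquad S_3=S_1\triangle S_2=\{1,2,4,5\}.
\]
All three pairs $(t,S_j)$ are balanced. If $t$ is constant on the blocks of $\pi$ and two of the sets $S_j$ are $\pi$-even, then $\{1,3,5\}$ and $\{2,4,6\}$ are blocks of $\pi$, and they cross. Therefore, for all planar models with arbitrary real coupling constants,
\[
|m(t,S_1)|+|m(t,S_2)|+|m(t,S_3)|\leq m(t,\emptyset).
\]
The uniform law on the configurations with $\tau=\pm t$ and $\sigma_{S_1}=\sigma_{S_2}=1$ is a probability measure in $\cL_6$ that violates this inequality.
\end{example}

\begin{remark}\label{rem:FKG}
We do not describe the set of boundary laws under the additional restriction $J\geq0$, $\cosh(2J)\geq e^{-2U}$, which makes the random current weights of~\cite{Lis} nonnegative. The analytic continuation argument of the next section shows that this set satisfies no further polynomial identities. For $n\geq3$, however, its closure is not convex, so no polytope can describe it.

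Indeed, in this range $\tau$ satisfies the FKG lattice condition (compare~\cite{GlPe}). Its weight is a ferromagnetic Ising weight multiplied by $Y(\{\tau=1\})Y(\{\tau=-1\})$, where $Y(A)$ is the uniform average of $\prod_{e\subseteq A}(1+\tanh(2J_e)\sigma_e)$ over $\sigma$, and $\log Y$ is supermodular by the Griffiths inequalities~\cite{KS}. The FKG inequality~\cite{FKG}, applied conditionally on $\tau_2=1$, gives $\langle\tau_1\tau_3\rangle\geq\langle\tau_1\tau_2\rangle\langle\tau_2\tau_3\rangle$. This fails for the average of the two boundary laws given by a single edge $v_1v_2$ and a single edge $v_2v_3$ with $J=0$ and $U>0$.
\end{remark}

\section{Constant coupling constants}\label{sec:constant}
In the final section we fix a pair $(J,U)\in\R^2$, use it on every edge, and let only the graph vary. We denote the resulting countable set of boundary laws by $\X_n(J,U)$.

It is convenient to write the weight of an edge, up to a constant factor, as
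\[
1+s(\sigma_e+\tilde\sigma_e)+r\sigma_e\tilde\sigma_e .
\]
The change of variables is a diffeomorphism between $\R^2$ and the triangle $\{2|s|-1<r<1\}$, given by
\begin{equation}\label{eq:sr}
\tanh(2J)=\frac{2s}{1+r},\qquad e^{4U}=\frac{(1+r)^2-4s^2}{(1-r)^2}.
\end{equation}
The numbers $J$, $U$, $U+J$ and $U-J$ have the same signs as $s$, $r-s^2$, $r+s$ and $r-s$, respectively. Near the origin, $(J,U)=(s,r)+O(s^2+r^2)$.

Two edges in parallel act as a single edge whose pair $(J,U)$ is the sum of the two pairs. Two edges in series act as a single edge whose pair $(s,r)$ is the coordinatewise product. Let $\cE\subseteq\R^2$ be the closure of the set of pairs of coupling constants obtained from $(J,U)$ by finitely many such operations. Then $\cE$ is closed under both operations. Replacing edges by series-parallel graphs, we see that
\begin{equation}\label{eq:simulate}
\begin{gathered}
\text{if all pairs $(J_e,U_e)$ of a model lie in $\cE$,}\\
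\text{then its boundary law lies in }\overline{\X_n(J,U)}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:SP}
The set $\cE$ has the following properties.
\begin{enumerate}
\item[(a)] If $JU(J-U)\neq0$, then $\cE$ has nonempty interior.
\item[(b)] If $0<J<-U$, then $\cE\supseteq[0,\infty)\times\R$.
\item[(c)] If $J<0$, $U<0$ and $J\neq U$, then $\cE=\R^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cE$ is closed and stable under addition, it contains the ray $[0,\infty)d$ whenever it contains nonzero points that tend to the origin with limiting direction~$d$. A path of length $k$ yields the point
\[
(J_k,U_k)=(s^k,r^k)+O\big(\max(|s|,|r|)^{2k}\big)\in\cE,
\]
and $J_k$ has the same sign as $s^k$. In all three cases $s\neq0$.

(a) Taking $k$ even, we see that $\cE$ contains the ray $R=[0,\infty)d$, where $d=(1,0)$ if $|s|>|r|$, $d=(1,1)$ if $|s|=|r|$, and $d=(0,1)$ if $|s|<|r|$. It suffices to find a continuous curve $\gamma\subseteq\cE$ that is not contained in a line parallel to $d$, because then $\gamma+R\subseteq\cE$ has interior points.

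In the first two cases, $R$ consists in the coordinates $(s,r)$ of the points $(z,z^2)$ or $(z,z)$, $0\leq z<1$. Putting these in series with the original edge gives a curve that starts at the origin and tends to $(J,U)$ as $z\to1$. By assumption, $(J,U)$ is not a multiple of~$d$.

In the third case, $\cE$ contains $(J,U)+R$. In the coordinates $(s,r)$, this consists of the points $(\kappa(1+z)/2,z)$, $r\leq z<1$, where $\kappa=\tanh(2J)\neq0$. By~\eqref{eq:sr}, two such edges in series have a two-body constant $J'$ with
\[
\tanh(2J')=\frac{\kappa^2(1+z)^2}{2(1+z^2)},
\]
which is not constant in $z$.

(b) Here $r<-s<0$. Even and odd values of $k$ show that $\cE$ contains the whole vertical axis. Hence $(J_k,0)\in\cE$. Since $J_k>0$ and $J_k\to0$, the positive horizontal ray lies in $\cE$ as well.

(c) Here $s<0$, $r<s^2$ and $r\neq s$, so that $|r|\neq|s|$. If $|r|>|s|$, then $r<0$ and we argue as in (b). This time $J_k$ alternates in sign, and we get both axes. If $|r|<|s|$, then even and odd values of $k$ give the horizontal axis, and hence $(0,U)\in\cE$. In the coordinates $(s,r)$ this is $(0,\tanh U)$. Its powers alternate in sign and give the vertical axis.
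\end{proof}

\begin{theorem}\label{thm:constant}
Let $n\geq2$ and $J,U\in\R$.
\begin{enumerate}
\item[(i)] The relations~\eqref{eq:relations} generate all polynomial identities valid on $\X_n(J,U)$ if and only if $JU(J-U)\neq0$. They generate all linear ones if and only if $J(J-U)\neq0$.
\item[(ii)] $\overline{\X_n(J,U)}=\cP_n^+$ if and only if $0<J<-U$.
\item[(iii)] $\overline{\X_n(J,U)}=\cP_n$ if and only if $J<0$, $U<0$ and $J\neq U$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that the conditions are sufficient. For (ii) and (iii), this follows from Lemma~\ref{lem:SP}, property~\eqref{eq:simulate} and Theorem~\ref{thm:main}.

For (i), let $JU(J-U)\neq0$, and let $\Phi$ be a polynomial that vanishes on $\X_n(J,U)$. On any fixed disk graph, the value of $\Phi$ at the boundary law is a real analytic function of the coupling constants $(J_e,U_e)_{e\in E}\in\R^{2|E|}$. By Lemma~\ref{lem:SP}(a) and~\eqref{eq:simulate}, it vanishes on a nonempty open set, and hence everywhere. So $\Phi$ vanishes on $\X_n$, and Corollary~\ref{cor:identities} applies.

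For linear identities, it remains to consider $U=0$ and $J\neq0$. Paths of length $k=1,2,3$ then have weights with coefficients $(1,s^k,s^{2k})$, and these three vectors span $\R^3$. The boundary weight is linear in the weight of each edge, so the linear span of $\X_n(J,0)$ contains $\X_n$. As all laws have mass one, the affine hull of $\X_n(J,0)$ is $\cL_n$.

We now turn to necessity. Let $\nu^*\in\cP_n^+$ be a generator $\nu_{\pi,t}$ with $t_1\neq t_2$. It has $\langle\sigma_1\sigma_2\rangle=0$ and $\langle\tau_1\tau_2\rangle=-1$. The following statements hold on every graph.
\begin{itemize}
\item If $J=0$, then $\langle\sigma_1\sigma_2\rangle=0$, which fails for $\nu_{\pi,t}$ when $\pi$ has a single block.
\item If $U=0$, then $\langle\tau_1\tau_2\rangle=\langle\sigma_1\sigma_2\rangle^2$ by independence.
\item If $U=J$, then $\langle\tau_1\tau_2\rangle=\langle\sigma_1\sigma_2\rangle$, since the Hamiltonian is symmetric in $\sigma$, $\tilde\sigma$ and~$\tau$.
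\item If $U\geq0$, then $\langle\tau_1\tau_2\rangle\geq0$. Indeed, expanding $e^{U\sigma_e\tilde\sigma_e}=\cosh U+\sigma_e\tilde\sigma_e\sinh U$ on every edge writes this correlation as a nonnegative combination of the squares
\[
\Big(\sum_\sigma\sigma_1\sigma_2\prod_{e\in\eta}\sigma_e\prod_{e\in E}e^{J\sigma_e}\Big)^2,\qquad\eta\subseteq E.
\]
\item If $|U|\leq J$, then $\langle\sigma_1\sigma_2\rangle+\langle\tau_1\tau_2\rangle=\langle\sigma_1\sigma_2(1+\tilde\sigma_1\tilde\sigma_2)\rangle\geq0$. Indeed, given $\tilde\sigma$, the spins $\sigma$ form an Ising model with coupling constants $J+U\tilde\sigma_e\geq0$, and the first Griffiths inequality~\cite{KS} applies.
\end{itemize}
The last four statements fail for $\nu^*$. The first three prove necessity in (i). If $J<0$, then a single edge $v_1v_2$ gives $\langle\sigma_1\sigma_2\rangle<0$, which is impossible in $\cP_n^+$. Together with the first, fourth and fifth statements, this proves necessity in (ii). If $J\geq0$, then $\overline{\X_n(J,U)}\subseteq\cP_n^+\neq\cP_n$. Together with the third and fourth statements, this proves necessity in (iii).
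\end{proof}

\begin{remark}
The theorem remains true if only simple graphs are allowed. Subdividing every edge into three makes a graph simple and replaces $(s,r)$ by $(s^3,r^3)$, which preserves the signs of $s$, $r-s^2$, $r+s$ and $r-s$.
\end{remark}

The three exceptional lines in (i) are the classical degenerations of the model. For $J=0$ it is an Ising model in $\tau$, for $U=0$ it is a pair of independent Ising models, and for $U=J$ it is the four-state Potts model. On the line $U=0$, the determinantal formula~\cite[Theorem 11]{Lis} expresses all balanced correlations through $\binom n2$ two-point functions. At every point off the three lines, even arbitrarily close to $U=0$, there are $\frac12\binom{2n}{n}-1$ balanced correlations that are algebraically independent as functions of the planar graph.

\end{document}
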